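\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{inftheorem}{Informal Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\textsc{OPT}}
\newcommand{\VCG}{\textsc{VCG}}
\newcommand{\Mye}{\textsc{Mye}}
\newcommand{\CC}{\textsc{CC}}
\newcommand{\ind}{\mathbf{1}}

\begin{document}
\title{On the Competition Complexity of Dominant-Strategy Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The \emph{Competition Complexity} of a market is the number of buyers that must be added before VCG earns as much as the optimal auction did without them. For one item it is $1$, by the theorem of Bulow and Klemperer. For $n$ buyers with additive values over $2\le m\le n$ independent regular items it is $\Theta(\sqrt{nm})$, when the optimal auction is allowed to be Bayesian incentive compatible. VCG itself meets a stronger requirement. \emph{How many extra buyers does it need to beat every auction that, like VCG, is truthful in dominant strategies?}

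We answer this question up to constant factors for the two standard classes of distributions. If the items have monotone hazard rate, then $5m-4$ extra buyers suffice, no matter how large $n$ is, and the Competition Complexity is $\Theta(\min\{m,n\})$. The best previous upper bound was $O(\min\{n,\sqrt{nm}\})$. If the items are only regular, the Competition Complexity is $\Theta(\sqrt{nm})$ for $2\le m\le n$, and a deterministic auction attains the lower bound. Between the two classes, $14m/\alpha$ extra buyers suffice for $\alpha$-strongly regular items. The two benchmarks really differ: for two items with monotone hazard rate, six extra buyers beat every dominant-strategy auction, while beating every Bayesian one takes $\Omega(\sqrt{n/\log\log n})$.

Our upper bounds build on the method of Liu and Psomas for dynamic auctions. Their dual solution charges virtual value for one item and full value for the rest, and they pay for the full values with extra buyers. We choose the one item separately for each buyer, as a function of the other bids, so that only $O(m)$ buyers per item have to be paid for.
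\end{abstract}

\section{Introduction}

A seller has $m$ different items and faces $n$ buyers. Each buyer has a private value for each item, and her value for a set is the sum of her values for its members. The seller could run a second price auction for each item, which is the VCG mechanism for this market and requires no information about the buyers. Or she could learn the value distributions and search for the auction with the highest revenue, which may involve bundles, lotteries and infinitely long menus. We ask: \emph{How much additional competition makes the first option better than the second?}

For a single item with a regular distribution, Bulow and Klemperer~\cite{BK} proved that one more buyer is enough. Eden et al.~\cite{EFFTW} named the required number of buyers the \emph{Competition Complexity} and proved that it is at most $n+2m-2$ for independent regular items. Beyhaghi and Weinberg~\cite{BW} improved this to $9\sqrt{nm}$. Derakhshan et al.~\cite{DRWX} then proved a matching lower bound for $m<n$. So with just two items, the number of recruits has to grow with the size of the market.

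These results compare VCG to the best \emph{Bayesian} incentive compatible auction, and the auction behind the matching lower bound is Bayesian. Such an auction relies on the buyers sharing the seller's prior. VCG does not, since truthful bidding is a dominant strategy in it. A seller who insists on this property would compare VCG to the best \emph{dominant-strategy} auction. For that benchmark the problem has remained open. We know of no earlier upper bound that improves on the Bayesian ones, and of no lower bound that is polynomial in $n$ for a fixed number of items. Our first result shows that the dependence on $n$ can disappear altogether.

\begin{inftheorem}
For $n$ buyers and $m$ independent items with monotone hazard rate (MHR): (1) VCG with $5m-4$ extra buyers earns at least as much as every dominant-strategy auction; (2) the Competition Complexity against such auctions is $\Theta(\min\{m,n\})$; (3) against Bayesian auctions it is $\Omega(\sqrt{n/\log\log n})$ already for $m=2$.
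\end{inftheorem}

For $m=1$ the bound in part (1) is that of Bulow and Klemperer. For two items it says that six recruits are enough, whether the market has ten buyers or a million.

The starting point of the proof is the work of Liu and Psomas~\cite{LP} on dynamic auctions. They bound the optimal revenue by Myerson's revenue from one item plus the welfare from all the others. They also show that, under MHR, the second highest of four values is at least a single value in expectation. Every buyer who is charged her full value then costs three recruits, for a total of $3n$.

With dominant strategies, the incentive constraints of a buyer hold for every profile of the other bids. We may therefore look at those bids before deciding on which item to charge her virtual value. Under MHR only a constant expected number of buyers are serious contenders for any item, and the others can be ignored. A contender is charged her full value only if she also contends for a different item. This leaves $O(m)$ expensive buyers per item in place of $n$.

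It is natural to hope that the same holds for all regular distributions. It holds for strongly regular ones, but it fails at the boundary of the class.

\begin{inftheorem}
For $n$ buyers and $m$ independent items, against dominant-strategy auctions: (1) if the items are $\alpha$-strongly regular, $14m/\alpha$ extra buyers suffice; (2) if the items are regular and $2\le m\le n$, the Competition Complexity is $\Theta(\sqrt{nm})$, even against deterministic auctions.
\end{inftheorem}

The lower bound in part (2) strengthens the main theorem of~\cite{DRWX}, and it uses a different distribution and a different auction. We end the introduction with the intuition behind it. The proof is in Section~\ref{sec:regular}.

\begin{example}
There are two items. A buyer is keen on an item with probability $s\approx 1/\sqrt n$. Her value is then $C+Z/s$, where $C$ is large and $\Pr[Z\ge z]=1/z$ for $z\geq 1$. Otherwise her value is, typically, far below $C$. Any price that only keen buyers accept earns an expected margin of $1$ over $C$ from each buyer. Each recruit likewise adds about $1$ per item to the revenue of VCG.

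Now offer the pair at price $2C+4/s$, along with expensive single items. The large $C$ keeps away buyers who are keen on one item only. From a buyer who is keen on both, the offer earns an expected margin above $2.5/s$, where separate prices would earn $2/s$. There is such a buyer with constant probability. The gain is of order $1/s\approx\sqrt n$, and VCG needs that many recruits to make it up.
\end{example}

\section{Preliminaries and Main Results}

\subsection{Multi-Item Auctions.}

Buyer $i$ has value $v_{ij}=V_j(q_{ij})$ for item $j$. The \emph{quantiles} $q_{ij}$ are independent and uniform on $(0,1]$. Each $V_j:(0,1]\to[0,\infty)$ is non-increasing and locally absolutely continuous, so a low quantile means a high value. Myerson's virtual value~\cite{Myerson} at quantile $q$ is
\[
\phi_j(q)=\big(qV_j(q)\big)'=V_j(q)+qV_j'(q)\le V_j(q).
\]

\begin{definition}[Cole and Roughgarden~\cite{CR}]
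For $\alpha\in[0,1]$, item $j$ is $\alpha$-\emph{strongly regular} if $\phi_j-\alpha V_j$ is non-increasing in $q$. It is \emph{regular} if this holds for $\alpha=0$, and \emph{MHR} if it holds for $\alpha=1$.
\end{definition}

For distributions with a density these are the usual notions. The definition also allows an atom at the top of the support, as in a truncated exponential distribution. For $\alpha>0$ the mean is finite and $qV_j(q)\to0$ as $q\to0$.

An auction maps the reported values to allocation probabilities $x_{ij}$, with $\sum_i x_{ij}\le1$, and to expected payments $p_i$. The utility of buyer $i$ is $u_i=\sum_j v_{ij}x_{ij}-p_i$.

\paragraph{Incentive Compatibility.}
In a \emph{dominant-strategy} auction, truthful reporting maximizes $u_i$ and makes it non-negative, for every profile of the other reports. In a \emph{Bayesian} auction both conditions need only hold in expectation over the other buyers' values. Auctions may be randomized, and utilities are averaged over their coins.

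\subsection{Competition Complexity.}

Let $\OPT(n)$ be the supremum of the expected revenue of dominant-strategy auctions with $n$ buyers. Write $X_{r:N}$ for the $r$-th highest of $N$ independent copies of $X$, and $X_j$ for a value for item $j$. The revenue of VCG with $N$ buyers is $\VCG(N)=\sum_j\E[(X_j)_{2:N}]$.

\begin{definition}
$\CC_\alpha(n,m)$ is the least integer $c\geq0$ such that $\VCG(n+c)\ge\OPT(n)$ whenever the $m$ items are $\alpha$-strongly regular. $\CC^B_\alpha(n,m)$ is defined in the same way with Bayesian auctions.
\end{definition}

Clearly $\CC_\alpha\le\CC^B_\alpha$. Both are non-decreasing in $m$, since we can add items of value zero. Both are at least $1$, since a second price auction is not optimal for one exponential item.

\subsection{Upper bounds on $\OPT(n)$.}

Fix $\alpha>0$, and let
\[
\tau_{ij}=\min\Big\{1,\ \frac e\alpha\,\min_{k\ne i}q_{kj}\Big\},
\]
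with $\tau_{ij}=1$ if $n=1$. Buyer $i$ \emph{contends} for item $j$ if $q_{ij}\le\tau_{ij}$. The minimum of $n-1$ quantiles has mean $1/n$, so
\begin{equation}\label{eq:tau}
\Pr[i\text{ contends for }j]=\E[\tau_{ij}]\le \frac{e}{\alpha n}.
\end{equation}

A \emph{selection rule} for buyer $i$ is a measurable function $J_i$ of all $nm$ quantiles that returns either an item for which $i$ contends or the symbol $\bot$. We require that if $J_i=j$, then lowering $q_{ij}$ alone keeps $J_i=j$. Buyer $i$ is \emph{diverted} from item $j$ if she contends for $j$ but $J_i\ne j$. Our benchmark counts full values only for diverted buyers.

\begin{lemma}\label{lem:benchmark}
For $\alpha$-strongly regular items with $\alpha>0$, and any selection rules,
\[
\OPT(n)\le\sum_{j=1}^m\E\Big[\max\Big\{0,\ \max_i\phi_j(q_{ij}),\ \max_{i\text{ diverted from }j}v_{ij}\Big\}\Big].
\]
\end{lemma}

We prove the lemma in Section~\ref{sec:upper}.

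\subsection{Lower bounds on the revenue of Vickrey.}

Consider one item with value $X=V(q)$ and virtual value $\phi$, strongly regular for some $\alpha>0$. Its optimal revenue with $N$ buyers is~\cite{Myerson}
\[
\Mye(N)=\E\big[\max\{0,\phi(q_1),\dots,\phi(q_N)\}\big]=\int_0^\infty\big(1-\Pr[\phi\le t]^N\big)\,dt .
\]
The integral defines $\Mye(N)$ for all real $N\ge0$. It is non-decreasing and concave in $N$, with $\Mye(0)=0$. We write $\Mye_j$ for item $j$. We use two known results.

\begin{theorem}[Bulow and Klemperer~\cite{BK}]\label{thm:BK}
For a regular item and an integer $N\geq1$, $\E[X_{2:N+1}]\ge\Mye(N)$.
\end{theorem}

\begin{theorem}[Liu and Psomas~\cite{LP}]\label{thm:LP}
For an MHR item and an integer $N\geq1$, $\E[X_{2:4N}]\ge\E[X_{1:N}]$.
\end{theorem}

Theorem~\ref{thm:LP} is stated in~\cite{LP} for continuous distributions. To allow an atom at the top, apply it to $V(q)+\epsilon\ln(1/q)$ and let $\epsilon\to0$. We need a version in which the value competes against an arbitrary outside offer.

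\begin{lemma}\label{lem:four}
For an MHR item and every $t\ge0$,
\[
\E\big[\max\{t,X\}\big]\le\E\big[\max\{t,\phi(q_1),\phi(q_2),\phi(q_3),\phi(q_4)\}\big].
\]
\end{lemma}

We prove the lemma in Section~\ref{sec:vcg}.

\subsection{Putting everything together.}

\begin{theorem}\label{thm:mhr}
For all $n$ and $m$, $\CC_1(n,m)\le\min\{5m-4,\,3n\}$. If $n\ge100m$, then $\CC_1(n,m)\ge(m-1)/40$. Hence $\CC_1(n,m)=\Theta(\min\{m,n\})$.
\end{theorem}

\begin{theorem}\label{thm:alpha}
For all $n$, $m$ and $\alpha\in(0,1]$, $\CC_\alpha(n,m)\le14m/\alpha$.
\end{theorem}

\begin{theorem}\label{thm:regular}
If $m\ge2$ and $n\ge10^4m$, then $\CC_0(n,m)>\sqrt{nm}/200$. Hence $\CC_0(n,m)=\Theta(\sqrt{nm})$ for $2\le m\le n$.
\end{theorem}

\begin{theorem}\label{thm:bayes}
$\CC^B_1(n,2)=\Omega(\sqrt{n/\log\log n})$, whereas $\CC_1(n,2)\le6$.
\end{theorem}

Two of these upper bounds are known. The bound $3n$ follows from Theorem~\ref{thm:LP}, because revenue is at most welfare. The upper bound in Theorem~\ref{thm:regular} is the inequality $\CC^B_0(n,m)\le9\sqrt{nm}$ of~\cite{BW}. The $\Theta$ statements follow from the explicit lower bounds by using only $\min\{m,\lfloor n/100\rfloor\}$ or $\min\{m,\lfloor n/10^4\rfloor\}$ of the items, together with $\CC_\alpha\ge1$ when that number is less than two. The auctions that prove both lower bounds are deterministic.

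We prove the bound $5m-4$ in Section~\ref{sec:vcg}, Theorem~\ref{thm:regular} in Section~\ref{sec:regular}, and Theorem~\ref{thm:bayes} in Section~\ref{sec:bayes}. Theorem~\ref{thm:alpha} is proved in Appendix~\ref{app:alpha}, and the lower bound of Theorem~\ref{thm:mhr} in Appendix~\ref{app:mhr}. For each fixed $\alpha>0$ and $m\le n$ our results give $\CC_\alpha(n,m)=\Theta(m)$. We do not determine the exact dependence on $\alpha$.

\subsection{Related Work}

\paragraph{Competition Complexity.}
For regular items and $m\ge n$, the Bayesian Competition Complexity is $\Theta(n\log(2m/n))$. The lower bound is due to Feldman, Friedler and Rubinstein~\cite{FFR}, and the upper bound to Beyhaghi and Weinberg~\cite{BW}. For $m<n$, the lower bound of $\Omega(\ln n)$ in~\cite{BW} was raised to $\Omega(\sqrt{nm})$ by Derakhshan et al.~\cite{DRWX}, with a Bayesian auction for a truncated equal revenue distribution. They also show that the untruncated distribution gives only $O_m(\ln n)$. Our Section~\ref{sec:bayes} adapts their idea of exploiting the rare event in which no buyer has the top value.

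For $\alpha$-strongly regular items, Beyhaghi et al.~\cite{BCFLW} obtain $\Theta(n/\alpha)$ in the worst case over $m$. Theorem~\ref{thm:alpha} replaces $n$ by $m$ for the dominant-strategy benchmark. Roughgarden, Talgam-Cohen and Yan~\cite{RTY} show that $m$ extra buyers suffice in a different setting, with unit-demand buyers and a benchmark that is deterministic as well as dominant-strategy. Recent Bulow--Klemperer theorems concern multi-unit auctions~\cite{BFL} and bundling~\cite{Huang}.

\paragraph{Duality and Dominant Strategies.}
Bounding revenue by flows between types is due to Cai, Devanur and Weinberg~\cite{CDW}, who charge virtual value on a favorite item chosen using the other bids. Liu and Psomas~\cite{LP} extend flows to dynamic auctions and combine them with inequalities for MHR order statistics. Analyzing one buyer with the other bids held fixed also underlies Yao's reduction~\cite{Yao15}, and Yao~\cite{Yao17} showed that Bayesian auctions can earn strictly more than dominant-strategy ones with independent items. What is new here is the choice of contenders and the count of diverted buyers, which turn these tools into a bound that fails for Bayesian auctions. Appendix~\ref{app:alpha} also uses the device of writing a value as an average of virtual values, as in~\cite{BW}.

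\paragraph{Bundle Discounts.}
That a small discount on a bundle raises revenue goes back to McAfee, McMillan and Whinston~\cite{MMW}. The auction in Appendix~\ref{app:mhr} is a mixed bundling auction in the spirit of Jehiel, Meyer-ter-Vehn and Moldovanu~\cite{JMM}. Our contribution there is to measure its gain. The use of very high prices to collect revenue from every buyer, in Section~\ref{sec:regular}, is a familiar device for equal revenue distributions; see~\cite{BW}.

\section{Upper Bounding the Optimal Revenue}\label{sec:upper}

In this section we prove Lemma~\ref{lem:benchmark}.

\subsection{The Flow.}

Fix a buyer and the other bids. In the region where $J_i=j$, we send flow from higher to lower values of item $j$, and let it leave through the participation constraint at the boundary. No flow moves in any other direction. The induced virtual values are
\[
\Phi_{ij}=\begin{cases}\phi_j(q_{ij})&\text{if }J_i=j,\\ v_{ij}&\text{otherwise.}\end{cases}
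\]
We verify the resulting bound directly.

\begin{claim}\label{clm:flow}
In every dominant-strategy auction, $\E[p_i]\le\sum_j\E[x_{ij}\Phi_{ij}]$.
\end{claim}

\begin{proof}
Fix $j$ and all quantiles except $q_{ij}$, and regard $u_i$ and $x_{ij}$ as functions of $q_{ij}$. The set on which $J_i=j$ is empty or is an interval from $0$ to some $b$. Truthfulness holds for these particular bids of the others, so $u_i$ is convex in $v_{ij}$ with subgradient $x_{ij}$. For $q\le b$ this gives
\[
u_i(q)=u_i(b)+\int_q^b x_{ij}(r)\,\big(-V_j'(r)\big)\,dr .
\]
Since $u_i(b)\ge0$, integrating over $q$ yields
\[
\int_0^b u_i(q)\,dq\ \ge\ \int_0^b x_{ij}(r)\big(-rV_j'(r)\big)\,dr=\int_0^b x_{ij}(r)\big(V_j(r)-\phi_j(r)\big)\,dr .
\]
Averaging over the other quantiles, $\E[u_i\ind\{J_i=j\}]\ge\E[x_{ij}(v_{ij}-\Phi_{ij})]$. The events $J_i=j$ are disjoint and $u_i\ge0$, so $\E[u_i]\ge\sum_j\E[x_{ij}(v_{ij}-\Phi_{ij})]$. Substituting into $p_i=\sum_jv_{ij}x_{ij}-u_i$ proves the claim.
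\end{proof}

\subsection{Buyers Who Do Not Contend.}

The value of a buyer who does not contend is already covered by someone else's virtual value.

\begin{claim}\label{clm:far}
For an $\alpha$-strongly regular item and $\sigma\le\alpha/e$, we have $V(e\sigma/\alpha)\le\phi(\sigma)$.
\end{claim}

\begin{proof}
Let $\rho=V(\sigma)-\phi(\sigma)\geq0$, let $\Delta(z)=V(\sigma)-V(\sigma e^z)$, and let $z_0=1+\ln(1/\alpha)$. We must show that $\Delta(z_0)\ge\rho$. At $q=\sigma e^z$, strong regularity says $\phi(q)-\alpha V(q)\le\phi(\sigma)-\alpha V(\sigma)$. Hence, almost everywhere,
\[
\Delta'(z)=V(q)-\phi(q)\ge\rho-(1-\alpha)\Delta(z).
\]
As $\Delta(0)=0$, it follows that $\Delta(z_0)\ge\rho\int_0^{z_0}e^{-(1-\alpha)z}dz$. For $\alpha=1$ the integral equals $1$. For $\alpha<1$ it is at least $1$ if and only if $(1-\alpha)z_0\ge\ln(1/\alpha)$. This is the inequality $1-\alpha\ge\alpha\ln(1/\alpha)$, which always holds.
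\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:benchmark}]
By Claim~\ref{clm:flow} and $\sum_ix_{ij}\le1$, revenue is at most $\sum_j\E[\max\{0,\max_i\Phi_{ij}\}]$. If $J_i=j$, then $\Phi_{ij}=\phi_j(q_{ij})$. If $i$ is diverted from $j$, then $\Phi_{ij}=v_{ij}$. In the remaining case $i$ does not contend for $j$, so $q_{ij}>eq_{kj}/\alpha$ for some $k\neq i$. Claim~\ref{clm:far} then gives $\Phi_{ij}=v_{ij}\le\phi_j(q_{kj})$.
\end{proof}

\section{Lower Bounding the Revenue of VCG}\label{sec:vcg}

In this section all items are MHR, so $\alpha=1$.

\subsection{One Value Against Four Virtual Values}

\begin{proof}[Proof of Lemma~\ref{lem:four}]
Let $\pi=\Pr[X>t]$. If $\pi=0$ there is nothing to prove. Otherwise let $Y$ be distributed as $X-t$ conditioned on $X>t$. It has value function $V(\pi q)-t$ and virtual value $\phi(\pi q)-t$, so it is MHR. The left side of the lemma equals $t+\pi\E[Y]$.

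Let $B$ be the number of $q_1,\dots,q_4$ that are below $\pi$, and let $\Mye_Y$ be the optimal revenue for $Y$. Ignoring the other quantiles, the right side is at least $t+\E[\Mye_Y(B)]$. Concavity gives $\Mye_Y(B)\ge\frac B4\Mye_Y(4)$, and $\E[B]=4\pi$. Therefore
\[
\E[\Mye_Y(B)]\ge\pi\,\Mye_Y(4)\ge\pi\,\E[Y_{2:4}]\ge\pi\,\E[Y].
\]
The second inequality holds because a second price auction earns at most the optimal revenue. The third is Theorem~\ref{thm:LP} with $N=1$.
\end{proof}

\subsection{Proof that $5m-4$ Buyers Suffice}

Fix an order of the items. Let $J_i$ be the first item for which buyer $i$ contends, or $\bot$ if there is none. The thresholds $\tau_{ij}$ do not depend on buyer $i$'s own quantiles, so this is a selection rule.

Let $K_j$ be the set of buyers who contend for some item that precedes $j$. Every buyer diverted from $j$ lies in $K_j$. Since $\phi_j\le V_j$, the term of item $j$ in Lemma~\ref{lem:benchmark} is at most
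\[
\E\Big[\max\Big\{0,\ \max_{i\notin K_j}\phi_j(q_{ij}),\ \max_{i\in K_j}v_{ij}\Big\}\Big].
\]
The set $K_j$ is determined by the quantiles of other items. Conditioned on it, the quantiles $q_{1j},\dots,q_{nj}$ are still independent and uniform. Now replace the values $v_{ij}$ with $i\in K_j$, one at a time, by the maximum of four fresh virtual values. By Lemma~\ref{lem:four}, with $t$ equal to the maximum of all the other entries, no replacement lowers the expectation. At the end there are $n+3|K_j|$ independent virtual values, so
\[
\OPT(n)\le\sum_j\E\big[\Mye_j(n+3|K_j|)\big].
\]

This holds for every order, so we may choose the order uniformly at random. Each other item precedes $j$ with probability $1/2$, and by~\eqref{eq:tau} it has at most $e$ contenders in expectation. Hence $3\,\E|K_j|\le3e(m-1)/2\le5(m-1)$. Jensen's inequality and Theorem~\ref{thm:BK} give
\[
\OPT(n)\le\sum_j\Mye_j\big(n+5(m-1)\big)\le\VCG(n+5m-4).\tag*{\qed}
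\]

\section{Regularity Is Not Enough}\label{sec:regular}

In this section we prove the lower bound of Theorem~\ref{thm:regular}. Let $m\ge2$ and $n\ge10^4m$, and set
\[
s=\frac1{2\sqrt{nm}},\qquad P=\frac4s,\qquad H=4n,\qquad C=100n .
\]
Note that $1/s\le n/50$ and $P<H$. Every item has value function
\[
V(q)=\frac1q+C\min\Big\{1,\frac sq\Big\}.
\]
It is regular, because $qV(q)=1+C\min\{q,s\}$ is concave. We have $V(q)\le C+1/q$, and the reciprocal of the second lowest of $N$ quantiles has mean $N$. Thus
\begin{equation}\label{eq:vcgreg}
\VCG(N)\le m(C+N).
\end{equation}
For a value $v$, write $w=v-C$. Then $\Pr[w\ge t]=1/t$ for all $t\ge1/s$.

\subsection{A Sequential Sale}

Visit the buyers in order, and let each one buy her favorite option among the items that are still unsold.
\begin{itemize}
\item The first $\lfloor n/2\rfloor$ buyers are \emph{early}. An early buyer may buy any number of single items at $C+H$ each. In addition she may buy one pair of items at $2C+P$.
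\item The other buyers are \emph{late}. A late buyer may buy any number of single items at $C+1/s$ each.
\end{itemize}
The \emph{margin} from a buyer is her payment minus $C$ times the number of items she buys. It is never negative. Let $a_i$ be the number of unsold items when buyer $i$ arrives. The expected margin from a late buyer is exactly $a_i$.

Call an item \emph{relevant} to an early buyer if $w>P-H$. She has no use for an irrelevant item. It is not worth its single price, and a pair that contains it is no better than the other member bought alone. Ties have probability zero, and we ignore them. An item is relevant with probability
\[
s'=\frac{1+Cs}{C+P-H}\le s\cdot\frac{C+1/s}{C-H}\le1.1s .
\]

\begin{claim}\label{clm:margin}
The expected margin from an early buyer who finds $a$ unsold items is at least $a+\frac s4\binom a2$.
\end{claim}

\begin{proof}
If exactly one unsold item is relevant, she buys it when $w\ge H$. Each item contributes $H\cdot\frac1H\cdot(1-s')^{a-1}$ in this way.

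Suppose exactly two are relevant. The pair is then better than any non-empty purchase of single items, so she buys it when $w_1+w_2\ge P$. With probability $s^2$ both quantiles are at most $s$, and then $Z_1=sw_1$ and $Z_2=sw_2$ are independent with $\Pr[Z\ge z]=1/z$ for $z\geq1$. We have
\[
\Pr[Z_1+Z_2\ge4]=\frac13+\int_1^3\frac{dz}{z^2(4-z)}=\frac12+\frac{\ln3}8\ge\frac58 .
\]
Each pair therefore contributes at least $P\cdot\frac58s^2(1-s')^{a-2}=2.5s(1-s')^{a-2}$.

We discard the margin in all other cases. Since $ms'\le0.0055$, the total is at least
\[
a\big(1-(a-1)s'\big)+\binom a2\,2.5s\,(1-ms')\ \ge\ a+\binom a2s\,(2.48-2.2).\qedhere
\]
\end{proof}

A given early buyer takes a given item only if $w\ge H$ for it, or if it and some other item are both relevant. This has probability at most $1/H+m(s')^2\le2.21/(4n)$. So each item is taken by an early buyer with probability less than $0.3$. Any two items are both unsold at the end of the early phase with probability at least $0.4$. Hence $\E\binom{a_i}2\ge0.4\binom m2\ge m^2/10$ for every early buyer. There are at least $0.49n$ early buyers, so Claim~\ref{clm:margin} shows that the total expected margin is at least
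\[
\sum_i\E[a_i]+0.49n\cdot\frac s4\cdot\frac{m^2}{10}\ \ge\ \sum_i\E[a_i]+0.006\,m\sqrt{nm}.
\]

Let $r=\sqrt{n/m}\ge100$. An item stays unsold to the end with probability at most $(1-s)^{n/2}\le e^{-r/4}$, and $Ce^{-r/4}=100re^{-r/4}\sqrt{nm}<10^{-4}\sqrt{nm}$. The expected revenue $R$ of the sequential sale therefore satisfies
\begin{equation}\label{eq:seq}
R\ge mC+\sum_i\E[a_i]+0.0059\,m\sqrt{nm}.
\end{equation}

\subsection{Collecting from Items Already Sold}

It remains to earn a margin of $1$ from each buyer for each item that was sold before her turn. Fix a large price $L\geq C+1/s$, and simulate the sequential sale on the reported values. Then treat buyer $i$ as follows.
\begin{itemize}
\item If some other buyer reports a value of at least $L$, buyer $i$ gets nothing and pays nothing.
\item Otherwise she makes her purchase from the simulated sale. She also buys, at price $L$, each item sold before her turn for which her value is at least $L$.
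\end{itemize}
Each buyer receives her favorite option from a menu that contains the empty purchase and depends only on the other reports. So this is a deterministic dominant-strategy auction. It is also feasible. If no report reaches $L$, it coincides with the sequential sale. If some report does, at most one buyer receives anything.

Each item offered at price $L$ earns $L/(L-C)\ge1$ in expectation. The event that no other buyer reaches $L$ is independent of buyer $i$'s values, and it increases to the whole space as $L\to\infty$. By monotone convergence and~\eqref{eq:seq},
\[
\OPT(n)\ge R+\sum_i\E[m-a_i]\ge m\big(C+n+0.0059\sqrt{nm}\big).
\]
By~\eqref{eq:vcgreg}, $\VCG(n+c)\ge\OPT(n)$ forces $c>\sqrt{nm}/200$. \qed

\section{Bayesian Auctions Need More Competition}\label{sec:bayes}

In this section we prove the lower bound of Theorem~\ref{thm:bayes}. Let $n$ be large, and set
\[
\delta=\frac1{10},\qquad s=\sqrt{\frac{10\ln(10\ln n)}n},\qquad T=\ln\frac1s\le\ln n .
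\]
Both items have $V(q)=\min\{\ln(1/q),T\}$. This is MHR, with an atom of mass $s$ at $T$. For $t<T$, exactly one of $N$ values exceeds $t$ with probability $Ne^{-t}(1-e^{-t})^{N-1}$, and in that case $X_{2:N}\le t$. Integrating over $t\in[0,T]$ gives $T-\E[X_{2:N}]\ge(1-s)^N$, so
\begin{equation}\label{eq:vcgbayes}
\VCG(N)\le2T-2(1-s)^N .
\end{equation}

\paragraph{The auction.}
On each item a buyer may bid \emph{high} (price $T$), bid \emph{low} (price $T-\delta$), or abstain. She may bid low on one item only if she bids high on the other. Each item goes to a uniformly random high bidder if there is one, and otherwise to a uniformly random low bidder if there is one. The winner pays her bid. A buyer who bids high on both items receives a fixed rebate, specified below.

\paragraph{An equilibrium.}
Write $z_j=T-v_j$ for a buyer's shortfall on item $j$. For $\theta\in(0,1)$ consider the following strategy, described for $z_1\le z_2$ and symmetric otherwise.
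\begin{itemize}
\item If $z_1=z_2=0$, bid high on both items.
\item Otherwise, if $z_1+\theta z_2<\theta\delta$, bid high on item $1$ and low on item $2$.
\item Otherwise, bid high on item $1$ alone if $z_1=0$, and abstain if $z_1>0$.
\end{itemize}
Let $g(\theta)=\Pr[0<z_1<z_2,\ z_1<\theta(\delta-z_2)]$, which is continuous on $[0,1]$. The probabilities of a high and of a low bid on a given item are
\[
h=s+g(\theta)\ge s,\qquad \ell=s^2(e^\delta-1)+g(\theta)\ge\delta s^2 .
\]
Against this strategy, a high bid and a low bid win with probabilities
\[
a=\frac{1-(1-h)^n}{nh},\qquad b=\frac{(1-h)^n-(1-h-\ell)^n}{n\ell}.
\]
These satisfy $0<b\le(1-h)^{n-1}<a$. So $\theta\mapsto b/a$ maps $[0,1]$ continuously into $(0,1)$ and has a fixed point. Fix this $\theta$, and let the rebate be $\delta b$.

Divide all utilities by $a$. Abstaining gives $0$, and a single high bid on $j$ gives $-z_j$. Bidding high on $j$ and low on the other item $k$ gives $\theta\delta-z_j-\theta z_k$. Two high bids give $\theta\delta-z_1-z_2$. For $z_1\le z_2$ the largest of these is $\max\{0,\theta\delta-z_1-\theta z_2\}$, and the strategy attains it. We have an equilibrium with non-negative utilities, and the revelation principle turns it into a Bayesian auction.

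\paragraph{Revenue.}
Each item sells at the low price with probability $n\ell b\le(1-s)^n$. It is unsold with probability
\[
(1-h-\ell)^n\le(1-s)^ne^{-\delta ns^2}=\frac{(1-s)^n}{10\ln n}.
\]
The expected total rebate is $ns^2\delta b\le n\ell b$. The revenue is therefore at least
\[
2T-(1-s)^n\Big(2\delta+\frac{2T}{10\ln n}+1\Big)\ge2T-1.4(1-s)^n .
\]
By~\eqref{eq:vcgbayes}, VCG with $c$ extra buyers matches this only if $(1-s)^c\le0.7$. That requires $c\ge0.3/s=\Omega(\sqrt{n/\log\log n})$. \qed

\begin{thebibliography}{99}

\bibitem{BFL} M.~Babaioff, Y.~Feng and Z.~Luo. Strengthening Bulow-Klemperer-style results for multi-unit auctions. arXiv:2602.11959, 2026.

\bibitem{BCFLW} H.~Beyhaghi, L.~Cai, Y.~Feng, Y.~Li and S.~M. Weinberg. Competition complexity in multi-item auctions: Beyond VCG and regularity. In \emph{EC}, 2025.

\bibitem{BW} H.~Beyhaghi and S.~M. Weinberg. Optimal (and benchmark-optimal) competition complexity for additive buyers over independent items. In \emph{STOC}, 2019.

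\bibitem{BK} J.~Bulow and P.~Klemperer. Auctions versus negotiations. \emph{American Economic Review}, 86(1), 1996.

\bibitem{CDW} Y.~Cai, N.~R. Devanur and S.~M. Weinberg. A duality based unified approach to Bayesian mechanism design. In \emph{STOC}, 2016.

\bibitem{CR} R.~Cole and T.~Roughgarden. The sample complexity of revenue maximization. In \emph{STOC}, 2014.

\bibitem{DRWX} M.~Derakhshan, E.~Ryu, S.~M. Weinberg and E.~Xue. Settling the competition complexity of additive buyers over independent items. In \emph{EC}, 2024.

\bibitem{EFFTW} A.~Eden, M.~Feldman, O.~Friedler, I.~Talgam-Cohen and S.~M. Weinberg. The competition complexity of auctions: A Bulow-Klemperer result for multi-dimensional bidders. In \emph{EC}, 2017.

\bibitem{FFR} M.~Feldman, O.~Friedler and A.~Rubinstein. 99\% revenue via enhanced competition. In \emph{EC}, 2018.

\bibitem{Huang} Y.~Huang. A Bulow-Klemperer theorem for bundling and improved approximation bounds for simple auctions. arXiv:2610.24973, 2026.

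\bibitem{JMM} P.~Jehiel, M.~Meyer-ter-Vehn and B.~Moldovanu. Mixed bundling auctions. \emph{Journal of Economic Theory}, 134(1), 2007.

\bibitem{LP} S.~Liu and C.-A. Psomas. On the competition complexity of dynamic mechanism design. In \emph{SODA}, 2018. arXiv:1709.07955.

\bibitem{MMW} R.~P. McAfee, J.~McMillan and M.~D. Whinston. Multiproduct monopoly, commodity bundling, and correlation of values. \emph{Quarterly Journal of Economics}, 104(2), 1989.

\bibitem{Myerson} R.~B. Myerson. Optimal auction design. \emph{Mathematics of Operations Research}, 6(1), 1981.

\bibitem{RTY} T.~Roughgarden, I.~Talgam-Cohen and Q.~Yan. Robust auctions for revenue via enhanced competition. \emph{Operations Research}, 68(4), 2020.

\bibitem{Yao15} A.~C.-C. Yao. An $n$-to-1 bidder reduction for multi-item auctions and its applications. In \emph{SODA}, 2015.

\bibitem{Yao17} A.~C.-C. Yao. Dominant-strategy versus Bayesian multi-item auctions: Maximum revenue determination and comparison. In \emph{EC}, 2017.

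\end{thebibliography}

\appendix

\section{Revenue Upper Bounds for Strongly Regular Items}\label{app:alpha}

In this appendix we prove Theorem~\ref{thm:alpha}. Let $J_i$ be the item that minimizes $q_{ij}/\tau_{ij}$, provided the minimum is at most $1$, and let $J_i=\bot$ otherwise. Ties have probability zero. This is a selection rule.

Fix an item $j$ and drop its index. Let $\theta_i=\min_{l\ne j}q_{il}/\tau_{il}$, which depends only on the quantiles of the other items. Buyer $i$ is diverted from $j$ exactly when $\theta_i\tau_i<q_i\le\tau_i$. Put $\lambda=e(m-1)/(\alpha n)$. By~\eqref{eq:tau} and a union bound, $\Pr[\theta_i<z]\le\lambda z$ for $z\le1$. Therefore
\begin{equation}\label{eq:theta}
\E\Big[\Big(1+\ln\frac1{\theta_i}\Big)\ind\{\theta_i<1\}\Big]=\Pr[\theta_i<1]+\int_0^1\Pr[\theta_i<z]\,\frac{dz}z\le2\lambda .
\end{equation}

Let $U_1,\dots,U_n$ be independent and uniform on $(0,1]$. Set $\tilde q_i=U_iq_i$ if $i$ is diverted, and $\tilde q_i=q_i$ otherwise. We have $V(q)=\frac1q\int_0^q\phi=\E[\phi(U_iq)]$, and $\phi$ is non-increasing. By Jensen's inequality, the term of item $j$ in Lemma~\ref{lem:benchmark} is at most $\E[\max\{0,\phi(\min_i\tilde q_i)\}]$.

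\begin{claim}\label{clm:dominance}
For every $s\in(0,1)$, $\Pr[\min_i\tilde q_i>s]\ge(1-s)^{n+5n\lambda}$.
\end{claim}

\begin{proof}
Let $\E_s$ denote expectation conditioned on $q_i>s$ for all $i$. By Jensen's inequality,
\begin{align*}
\Pr\Big[\min_i\tilde q_i>s\Big]&=(1-s)^n\,\E_s\Big[\prod_{i\text{ diverted}}\Big(1-\frac s{q_i}\Big)\Big]\\
&\ge(1-s)^n\exp\Big(-\sum_i\E_s\Big[\ind\{i\text{ diverted}\}\ln\frac{q_i}{q_i-s}\Big]\Big).
\end{align*}
Fix $i$ and all quantiles except $q_i$. This fixes $\theta_i$ and $\tau_i$, and leaves $q_i$ uniform on $(s,1]$. The conditional value of the $i$-th term is zero if $\theta_i\ge1$. Otherwise it is
\[
I=\frac1{1-s}\int_{\max\{s,\theta_i\tau_i\}}^{\tau_i}\ln\frac q{q-s}\,dq .
\]
Expand the logarithm as $\sum_{k\ge1}(s/q)^k/k$. The first term integrates to at most $s\ln(1/\theta_i)$. The rest integrate to at most $\sum_{k\ge2}\frac s{k(k-1)}=s$. So for $s\le1/2$ we get $I\le2s(1+\ln(1/\theta_i))$. For $s\ge1/2$ we use instead
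\[
I\le\frac1{1-s}\int_s^1\ln\frac1{q-s}\,dq=1+\ln\frac1{1-s}\le2.5\ln\frac1{1-s}.
\]
In both cases $I\le2.5\,(1+\ln\frac1{\theta_i})\ln\frac1{1-s}$. The conditioning does not affect $\theta_i$, so by~\eqref{eq:theta} each term of the sum is at most $5\lambda\ln\frac1{1-s}$.
\end{proof}

Let $c=\lceil5n\lambda\rceil=\lceil5e(m-1)/\alpha\rceil$. By Claim~\ref{clm:dominance}, $\min_i\tilde q_i$ is stochastically at least the minimum of $n+c$ independent quantiles. The term of item $j$ is thus at most $\Mye_j(n+c)$. Theorem~\ref{thm:BK} gives $\OPT(n)\le\VCG(n+c+1)$, and $c+1\le14m/\alpha$. \qed

\section{A Lower Bound on the Competition Complexity for MHR Items}\label{app:mhr}

In this appendix we prove the lower bound of Theorem~\ref{thm:mhr}. Let $m\ge2$ and $n\ge100m$. All values are exponential with mean $1$. The optimal welfare is $m\sum_{k=1}^n1/k$, and $\VCG(N)=m\sum_{k=2}^N1/k$. In particular,
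\begin{equation}\label{eq:vcgexp}
\VCG(n+c)\le\VCG(n)+\frac{mc}n .
\end{equation}
We use one property of exponential values repeatedly. Translating an event by a non-negative vector with coordinate sum $t$ multiplies its probability by $e^{-t}$.

\paragraph{The auction.}
Let $\epsilon=1/10$, and write $v_i(S)=\sum_{j\in S}v_{ij}$. Choose a partition $(S_1,\dots,S_n)$ of all the items that maximizes
\[
\sum_i\big(v_i(S_i)+\epsilon(|S_i|-1)^+\big).
\]
Let $G_{-i}(S)$ be the maximum of the same objective when the items in $S$ are divided among the buyers other than $i$. Buyer $i$ pays $p_i(S_i)$, where
\[
p_i(S)=G_{-i}([m])-G_{-i}([m]\setminus S)-\epsilon(|S|-1)^+ .
\]
These prices do not depend on her report, $p_i(\emptyset)=0$, and $S_i$ maximizes $v_i(S)-p_i(S)$. So this is a deterministic dominant-strategy auction. We compute its revenue as welfare minus utility.

\paragraph{Welfare.}
Every item goes to a buyer whose value is within $\epsilon$ of the highest, since otherwise moving it would raise the objective. For the same reason, a buyer whose value is not the highest gets the item only if she also gets another one. By translation, a given buyer is within $\epsilon$ of the highest value for a given item with probability at most $e^\epsilon/n$. She is the highest with probability $1/n$. The expected loss of welfare is therefore at most
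\begin{equation}\label{eq:loss}
\epsilon\cdot n\cdot m(m-1)\cdot\frac{e^\epsilon-1}n\cdot\frac{e^\epsilon}n .
\end{equation}

\paragraph{Utility.}
Fix buyer $i$. Let $d_j$ be the drop in $u_i$ when $v_{ij}$ is replaced by $0$, and let $\Gamma_i=\sum_jd_j-u_i$. Since $d_j$ is the integral of $x_{ij}$ over the values from $0$ to $v_{ij}$, and $v_{ij}$ is exponential, $\E[d_j]=\E[x_{ij}]$. All items are allocated, so
\begin{equation}\label{eq:utility}
\sum_i\E[u_i]=m-\sum_i\E[\Gamma_i].
\end{equation}

Let $\beta_j=\max_{k\ne i}v_{kj}$. Call $k\ne i$ a \emph{rival} on item $j$ if $v_{kj}\ge\beta_j-\epsilon$. Call $j$ \emph{shared} if some rival on $j$ is also a rival on another item. If $\beta_j\le\epsilon$, then every $k\neq i$ is a rival on $j$, and $j$ is shared.

Adding $j$ to a set raises $G_{-i}$ by an amount in $[\beta_j,\beta_j+\epsilon]$. If $j$ is not shared, the amount is exactly $\beta_j$. Indeed, an optimal division gives items only to rivals, so the holder of $j$ holds nothing else. It follows that the marginal price of $j$ for buyer $i$ always lies in $[\beta_j-\epsilon,\beta_j+\epsilon]$. So she needs only items in $A=\{j:v_{ij}>\beta_j-\epsilon\}$, and $d_j=0$ for $j\notin A$.

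Let $\mathcal T$ be the event that $i$ has the highest value for at least two items. Let $\mathcal B$ be the event that $|A|\ge2$ and $A$ contains a shared item.

\begin{claim}\label{clm:gamma}
Almost surely, $\Gamma_i\ge\epsilon\ind\{\mathcal T\}-3\epsilon|A|\ind\{\mathcal B\}$.
\end{claim}

\begin{proof}
If $|A|\le1$, then $\Gamma_i=0$, because single items have non-negative prices. Neither event occurs in this case.

Suppose $|A|\geq2$ and $A$ contains no shared item. Put $z_j=v_{ij}-\beta_j+\epsilon>0$ for $j\in A$, $Z=\sum_{j\in A}z_j$, and $f(t)=(t-\epsilon)^+$. Then $u_i=f(Z)$. Since $\beta_j>\epsilon$, we also have $d_j=f(Z)-f(Z-z_j)$. As $f$ is convex with $f(0)=0$, this gives $d_j\ge\frac{z_j}Zf(Z)$, and so $\Gamma_i\ge0$. On $\mathcal T$, two of the $z_j$ are at least $\epsilon$. Then $d_j=z_j$ for every $j\in A$, and $\Gamma_i=\epsilon$.

Finally, suppose $\mathcal B$ occurs. The bounds on marginal prices give $d_j\ge(v_{ij}-\beta_j)^+-\epsilon$ and $u_i\le\sum_{j\in A}(v_{ij}-\beta_j)^++\epsilon|A|$. Hence $\Gamma_i\ge-2\epsilon|A|\ge\epsilon-3\epsilon|A|$.
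\end{proof}

We bound the two terms in turn. First,
\[
\Pr[\mathcal T]\ge\binom m2\frac1{n^2}\Big(1-\frac1n\Big)^{m-2}\ge\frac{m(m-1)}{2n^2}\Big(1-\frac mn\Big).
\]
Second, count the tuples $(j,j',l,k)$ with $j'\ne j$ and $l\ne j$ such that $j,j'\in A$ and $k$ is a rival on both $j$ and $l$. On $\mathcal B$ there are at least $|A|-1\ge|A|/2$ of them. For a single item $j$, translation gives
\[
\Pr[j\in A]\le\frac{e^\epsilon}n,\qquad
\Pr[k\text{ is a rival on }j]\le\frac{e^\epsilon}{n-1},\qquad
\Pr[\text{both}]\le\frac{e^{3\epsilon}}{n(n-1)} .
\]
For the last bound, adding $2\epsilon$ to $v_{ij}$ and $\epsilon$ to $v_{kj}$ makes $i$ the highest and $k$ the second highest. Items are independent, so each of the $m(m-1)^2(n-1)$ possible tuples occurs with probability at most $e^{6\epsilon}/(n^2(n-1)^2)$, whether or not $l=j'$. Thus
\[
\E\big[|A|\ind\{\mathcal B\}\big]\le2e^{6\epsilon}\cdot\frac{m(m-1)}{n^2}\cdot\frac mn .
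\]

\paragraph{Revenue.}
Combining these estimates with~\eqref{eq:loss}, \eqref{eq:utility} and Claim~\ref{clm:gamma},
\[
\OPT(n)\ge\VCG(n)+\epsilon\,\frac{m(m-1)}n\left[\frac12\Big(1-\frac mn\Big)-6e^{6\epsilon}\frac mn-e^\epsilon(e^\epsilon-1)\right].
\]
For $\epsilon=1/10$ and $m/n\le1/100$, the bracket is at least $0.495-0.110-0.117>1/4$. So $\OPT(n)\ge\VCG(n)+m(m-1)/(40n)$. By~\eqref{eq:vcgexp}, VCG needs at least $(m-1)/40$ extra buyers. \qed

\end{document}
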